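\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.75cm,right=2.75cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\En}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\Rem}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}

\title[Semiclassical ground states by duality]{Semiclassical ground states for critical Schr\"odinger systems in dimension two: a short proof by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

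\begin{abstract}
We give a short proof of the theorem of Cassani and Zhang on the existence, sign and concentration of least energy solutions to
\[
-\e^2\Delta\varphi+V(x)\varphi=g(\psi),\qquad -\e^2\Delta\psi+V(x)\psi=f(\varphi)\qquad\text{in }\R^2,
\]
where $f,g$ are continuous and have critical exponential growth. We minimize a penalized dual functional on $L^2\times L^2$, and remove the penalization by a pointwise estimate based on the Green function. The solutions have constant sign without any additional hypothesis. One clause of the original statement, the uniqueness of the maximum points, is false for merely continuous potentials. We give a counterexample, and we prove the clause when $V$ is Dini continuous near its minima.
\end{abstract}
\maketitle

\section{Introduction}

\noindent This paper deals, for small $\e>0$, with the planar Hamiltonian system
\begin{equation}\label{sys}
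\begin{cases}
-\e^2\Delta\varphi+V(x)\varphi=g(\psi)\\
-\e^2\Delta\psi+V(x)\psi=f(\varphi).
\end{cases}
\end{equation}
The potential $V$ is continuous and such that
\begin{itemize}
\item[$(V)$] $0<V_0:=\inf_{\R^2}V<V_\infty:=\lim_{|x|\to\infty}V(x)\le\infty$.
\end{itemize}
We write $\M=\{V=V_0\}$ and place the origin in $\M$. The functions $f,g$ are continuous on $\R$, with primitives $F,G$ vanishing at $0$. We require the following of $f$, and the same of $g$:
\begin{itemize}
\item[$(H1)$] $f(t)=o(t)$ as $t\to0$;
\item[$(H2)$] $0<\theta F(t)\le f(t)t$ for $t\ne0$, with some $\theta>2$;
\item[$(H3)$] $F(t)\le M|f(t)|$ for all $t$, with some $M>0$;
\item[$(H4)$] $f(t)/|t|$ is strictly increasing on $\R\setminus\{0\}$.
\end{itemize}
Both functions have \emph{critical growth} with exponent $\alpha_0>0$. This means that $|f(t)|e^{-\alpha t^2}$ and $|g(t)|e^{-\alpha t^2}$ tend, as $|t|\to\infty$, to $0$ if $\alpha>\alpha_0$ and to $\infty$ if $\alpha<\alpha_0$. At the exponent $\alpha_0$ itself we ask that
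\begin{itemize}
\item[$(H5)$] $\displaystyle\liminf_{|t|\to\infty}\,e^{-\alpha_0t^2}\min\{tf(t),tg(t)\}\ge\beta_0>\frac{2e}{\alpha_0}V_0$.
\end{itemize}
A \emph{least energy solution}, or \emph{ground state}, is a nontrivial solution in $H^1(\R^2)\times H^1(\R^2)$ whose energy $\int(\e^2\nabla\varphi\nabla\psi+V\varphi\psi-F(\varphi)-G(\psi))$ is smallest among all nontrivial solutions. We prove the following.

\begin{theorem}\label{main}
Let $(V)$ hold, and let $f,g$ have critical growth and satisfy $(H1)$--$(H5)$. Then \eqref{sys} has a least energy solution for all small $\e>0$. Let $(\varphi_\e,\psi_\e)$ be any such solutions, and let $x_\e^1,x_\e^2,x_\e$ be any maximum points of $|\varphi_\e|$, $|\psi_\e|$, $|\varphi_\e|+|\psi_\e|$, respectively.
\begin{itemize}
\item[$(i)$] As $\e\to0$, we have $\dist(x_\e,\M)\to0$ and $|x_\e^i-x_\e|/\e\to0$ for $i=1,2$. Up to subsequences, $(\varphi_\e,\psi_\e)(\e x+x_\e)$ converges in $H^1\times H^1$, and uniformly, to a ground state of
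\begin{equation}\label{lim}
-\Delta u+V_0u=g(v),\qquad-\Delta v+V_0v=f(u).
\end{equation}
\item[$(ii)$] For small $\e$ we have $\varphi_\e\psi_\e>0$ in $\R^2$ and, with $c,C>0$ independent of $\e$,
\[
|\varphi_\e(x)|\le Ce^{-c|x-x_\e^1|/\e},\qquad|\psi_\e(x)|\le Ce^{-c|x-x_\e^2|/\e}.
\]
\item[$(iii)$] If $V$ is Dini continuous in a neighbourhood of $\M$, then $x_\e^1$ and $x_\e^2$ are unique for small $\e$.
\end{itemize}
\end{theorem}

\noindent Dini continuity means that $|V(x)-V(y)|\le\omega(|x-y|)$ for a nondecreasing $\omega$ with $\int_0^1\omega(t)\ud t/t<\infty$. H\"older continuity is a special case.

Theorem \ref{main} contains every assertion of \cite[Theorem 1.1]{CZ} with one exception: there the uniqueness in $(iii)$ is claimed for every continuous $V$. That claim is false.

\begin{theorem}\label{counter}
Let $f(t)=g(t)=t^3e^{t^2}$. There are a continuous $V$ satisfying $(V)$ and a sequence $\e_n\to0$ such that, for $\e=\e_n$ and for every least energy solution of \eqref{sys}, both $|\varphi_\e|$ and $|\psi_\e|$ have at least two global maximum points.
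\end{theorem}

\begin{remark}
We compare the hypotheses with those of \cite{CZ}.
\begin{itemize}
\item In \cite{CZ}, $(H3)$ is printed without the modulus, which conflicts with $(H2)$ for $t<0$. Critical growth is defined there for $t\to+\infty$ and used on both half-lines. We have written what is meant.
\item For $(ii)$, $(iii)$ and $|x_\e^1-x_\e^2|/\e\to0$, the authors of \cite{CZ} replace $f,g$ by their odd extensions and assume $(H6)$: $f$ and $g$ dominate some power near $0^+$. We need neither. The odd extensions satisfy our hypotheses, and for them a change of sign makes both components positive.
\item The nonlinearity of Theorem \ref{counter} is odd and satisfies all hypotheses of \cite{CZ}, including $(H6)$. The uniqueness proof in \cite{CZ} invokes $g\in C^1$ and convergence in $C^2_{\rm loc}$, which the hypotheses do not provide. In $(iii)$, $f$ and $g$ remain merely continuous.
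\end{itemize}
\end{remark}

For power-like nonlinearities in higher dimensions, semiclassical states of Hamiltonian systems were studied in \cite{ASY,RS}; see \cite{BST} for a survey. In the critical planar case, ground states of \eqref{lim} were found by de Figueiredo, do \'O and Zhang \cite{DOZ}. Starting from this, Cassani and Zhang \cite{CZ} treat \eqref{sys} through Palais--Smale sequences on a generalized Nehari manifold and the sharp Trudinger--Moser inequality. For sign and symmetry they use a truncation, a fourth order problem on expanding balls, a Pohozaev identity on a half-plane, and moving planes. The later paper \cite{ZYZZ} handles local wells by a reduction method, for $C^1$ nonlinearities of subcritical growth, and obtains unique maxima when $V$ is locally H\"older continuous.

Our proof uses none of these tools and no result of \cite{CZ,DOZ}. It relies on the dual principle of Clarke and Ekeland \cite{CE}, which was brought to elliptic systems in \cite{CV} and to singular perturbations in \cite{ASY}. Three observations make it short.
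\begin{itemize}
\item After a quadratic (Moreau--Yosida) penalization, the dual problem is solved in $L^2\times L^2$ by the direct method, however fast $f,g$ grow.
\item Below the level $4\pi/\alpha_0$, the Green function gives two linear inequalities between $\|u\|_\infty$ and $\|v\|_\infty$, which bound both. This is the only compactness estimate needed. It is in the spirit of Brezis and Merle \cite{BM}, and takes the place of the Young-type inequality of \cite{DOR}.
\item A single comparison lemma yields minimality of the energy, the level estimate, the sign, the symmetry and the location of the peak.
\end{itemize}
Other ideas are borrowed. The comparison with constant potentials goes back to Rabinowitz \cite{Ra}, and symmetry through strict rearrangement to Lieb \cite{Li}. In the proof of $(iii)$ we follow the harmonic quadratic part of a solution across scales, as in \cite{ALS,IMN}. The counterexample combines the classical failure of $C^2$ regularity for a continuous Laplacian with a local uniqueness argument of the kind used in \cite{Gr}.

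\subsection*{Overview} Section \ref{s2} sets up the dual problem, proves the a priori estimates and settles the limit problem. Parts $(i)$ and $(ii)$ of Theorem \ref{main} follow in Sections \ref{s31} and \ref{s32}, and part $(iii)$ in Section \ref{s33}. Section \ref{s4} contains the counterexample and is not used elsewhere.

\section{The limit problem}\label{s2}

\noindent In the variables $u(x)=\varphi(\e x)$, $v(x)=\psi(\e x)$, system \eqref{sys} reads
\begin{equation}\label{sysW}
-\Delta u+Wu=g(v),\qquad-\Delta v+Wv=f(u),
\end{equation}
with $W=V_\e:=V(\e\,\cdot)$. The limit problem \eqref{lim} is the case $W=V_0$. The energy becomes $\e^2\Phi(u,v)$, where
\[
\Phi(u,v)=\langle u,v\rangle_W-\int(F(u)+G(v)),\qquad\langle u,v\rangle_W=\int(\nabla u\nabla v+Wuv).
\]
We write $\|u\|_W^2=\langle u,u\rangle_W$, and unmarked integrals are over $\R^2$. The goal of this section is the following result. The tools are developed for every continuous $W\ge V_0$, so that they also apply to $V_\e$.

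\begin{theorem}\label{limthm}
System \eqref{lim} has a ground state. Every ground state satisfies $uv>0$, and $|u|,|v|$ are radial and nonincreasing about a common point $x_0$. Moreover $\Delta|u|(x_0)<0$ and $\Delta|v|(x_0)<0$, and $x_0$ is the only maximum point of $|u|$ and of $|v|$.
\end{theorem}

\subsection{The functional setting: a penalized dual problem}

We first recall some linear theory \cite{GT,LL}. For $b\in L^2$, the equation $-\Delta w+Ww=b$ has exactly one solution $w=K_Wb$ in $H^1$. It has $\|w\|_W<\infty$ and lies in $W^{2,2}_{\rm loc}$, so it is continuous. The operator $K_W$ is symmetric on $L^2$, and compact if $W\to\infty$ at infinity. We have $K_{V_0}b=\Gamma*b$, where the Bessel kernel $\Gamma\in L^1\cap L^2$ is positive, radial and strictly decreasing, and
\begin{equation}\label{green}
\int\Gamma=\frac1{V_0},\qquad4\pi\Gamma(x)=\log\frac{4}{e^{2\gamma}V_0|x|^2}+o(1)\quad\text{as }x\to0.
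\end{equation}
Here $\gamma=0.577\ldots$ is Euler's constant. The maximum principle gives
\begin{equation}\label{mp}
0<K_Wb\le\Gamma*b\qquad\text{if }0\le b\not\equiv0,
\end{equation}
and $\Gamma*b$ vanishes at infinity. Finally, let $W_n\to W$ locally uniformly and $b_n\rightharpoonup b$ in $L^2$. Then $K_{W_n}b_n$ is bounded in $H^1$ and in $W^{2,2}_{\rm loc}$, and its limit points solve the limit equation. Hence
\begin{equation}\label{conv}
K_{W_n}b_n\to K_Wb\quad\text{weakly in $H^1$ and locally uniformly.}
\end{equation}

For $\delta\ge0$ we look for pairs $(u,v)$ with $f(u),g(v)\in L^2$ and
\begin{equation}\tag{$S_{W,\delta}$}
u+\delta f(u)=K_Wg(v),\qquad v+\delta g(v)=K_Wf(u).
\end{equation}
By $(H4)$, $f$ and $g$ are increasing homeomorphisms of $\R$ fixing $0$. So every solution is continuous, vanishes at infinity, and satisfies
\begin{equation}\label{sub}
|u|\le\Gamma*|g(v)|,\qquad|v|\le\Gamma*|f(u)|.
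\end{equation}
Since $e^{\alpha u^2}-1\in L^1$ for all $u\in H^1$ and $\alpha>0$ (see \cite{Cao}), $f$ and $g$ map $H^1$ into $L^2$. Thus $(S_{W,0})$ is equivalent to \eqref{sysW}.

Let $F^*(s)=\int_0^sf^{-1}$, so that $F^*(f(t))=f(t)t-F(t)$, and define $G^*$ in the same way. For $a,b\in L^2$ put
\[
P(a,b)=\int(F^*(a)+G^*(b)),\qquad Q(a,b)=\int aK_Wb-\frac\delta2\int(a^2+b^2),\qquad J=P-Q,
\]
\[
c(W,\delta)=\inf_{(a,b)\ne0}\ \sup_{t\ge0}J(ta,tb),\qquad c_*=c(V_0,0).
\]
We measure pairs $(u,v)$ by
\[
\En(u,v)=\int\Big(\frac12f(u)u-F(u)+\frac12g(v)v-G(v)\Big).
\]
By $(H2)$ the integrand is at least $(\frac12-\frac1\theta)(f(u)u+g(v)v)$. \emph{Whenever a pair $(u,v)$ is given, $a$ and $b$ stand for $f(u)$ and $g(v)$.} For a solution of $(S_{W,\delta})$, multiplying the equations by $a$ and $b$ gives
\begin{equation}\label{neh}
2Q(a,b)=\int(au+bv).
\end{equation}
If $\delta=0$, then also $\int au=\int bv=\langle u,v\rangle_W$, so that $\Phi(u,v)=\En(u,v)$.

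Let us describe $J$ along a ray. Let $(a,b)\ne0$ and $P(a,b)<\infty$. Condition $(H2)$ says that $sf^{-1}(s)\le\theta'F^*(s)$, where $\theta'=\theta/(\theta-1)<2$. Together with convexity, this yields
\[
tP(a,b)\le P(ta,tb)\le t^{\theta'}P(a,b)\qquad\text{for }t\ge1.
\]
Therefore $\sup_tJ(ta,tb)$ is finite exactly when $Q(a,b)>0$. Next,
\[
\frac1t\frac{\mathrm d}{\mathrm dt}P(ta,tb)=\frac1t\int\big(af^{-1}(ta)+bg^{-1}(tb)\big)
\]
is strictly decreasing by $(H4)$, and tends to $+\infty$ as $t\to0$ by $(H1)$. So for each $q>0$ the maximum
\[
\Lambda(q)=\max_{t\ge0}\big(P(ta,tb)-qt^2\big)
\]
is attained at a single point $t>0$, which is the only positive critical point. The function $\Lambda$ is strictly decreasing and convex, hence continuous, and $\sup_tJ(ta,tb)=\Lambda(Q(a,b))$ when $Q(a,b)>0$.

\begin{lemma}[Comparison]\label{comp}
Let $(u,v)\ne0$ be any pair with $a,b\in L^2$ and $2Q(a,b)\ge\int(au+bv)$. Then $c(W,\delta)\le\En(u,v)$. If the first inequality is strict, so is the second.
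\end{lemma}
\begin{proof}
For $q=\frac12\int(au+bv)$ the critical point is $t=1$. Hence $\Lambda(q)=P(a,b)-q=\En(u,v)$, while $c(W,\delta)\le\Lambda(Q(a,b))\le\Lambda(q)$.
\end{proof}

By \eqref{neh}, every nontrivial solution of $(S_{W,\delta})$ has $\En\ge c(W,\delta)$. We call it \emph{minimal} if equality holds. In particular, \emph{if $(S_{W,0})$ has a minimal solution, then its minimal solutions are exactly the ground states of \eqref{sysW}}.

\begin{lemma}\label{usc}
If $W_n\to W$ locally uniformly and $\delta_n\to0$, then $\limsup c(W_n,\delta_n)\le c(W,0)$.
\end{lemma}
\begin{proof}
For fixed $(a,b)$ the values of $Q$ converge by \eqref{conv}, and $\Lambda$ is continuous.
\end{proof}

\begin{lemma}\label{sign}
Every minimal solution satisfies $uv>0$ in $\R^2$.
\end{lemma}
\begin{proof}
Write $u_+=\max\{u,0\}$ and $u_-=\min\{u,0\}$. By \eqref{mp},
\[
\int a_\pm K_Wb_\pm\ge\int a_\pm K_Wb=\int(a_\pm u_\pm+\delta a_\pm^2),
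\]
and the same holds with the two components exchanged. By Lemma \ref{comp}, each nonzero pair among $(u_+,v_+)$ and $(u_-,v_-)$ has $\En\ge c(W,\delta)$. The two values of $\En$ add up to $c(W,\delta)>0$, so one pair vanishes. Now \eqref{mp} gives the strict sign.
\end{proof}

\begin{proposition}\label{ex}
If $\delta>0$, $W\to\infty$ at infinity and $c:=c(W,\delta)<\infty$, then $(S_{W,\delta})$ has a minimal solution.
\end{proposition}
\begin{proof}
Take a minimizing sequence for $c$, normalized by $\int a_nK_Wb_n=1$. Since $Q(a_n,b_n)>0$, we have $\delta\int(a_n^2+b_n^2)<2$. Let $(a,b)$ be a weak limit point in $L^2\times L^2$. As $K_W$ is compact, $\int aK_Wb=1$ and $J$ is weakly sequentially lower semicontinuous. Hence $j(t):=J(ta,tb)\le c$ for all $t$, and $(a,b)$ attains $c$. After rescaling $(a,b)$, the function $j$ takes its maximum $c$ at $t=1$ only.

Define $a'$ by $f^{-1}(a')+\delta a'=K_Wb$. Pointwise, $a'$ is the only minimizer of $s\mapsto F^*(s)+\frac\delta2s^2-sK_Wb$. Suppose that $a'\ne a$. Then $a'\in L^2$, and $j_1(t):=J(ta',tb)$ satisfies $j_1(1)<c$. Choose an interval around $1$ on which $j_1\le c-\kappa$ for some $\kappa>0$. Outside it, $j-c\le-\kappa'(1+t^2)$ for some $\kappa'>0$, and $j_1-c\le C(1+t^2)$. Since $J$ is convex in its first argument, for small $s>0$ we obtain
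\[
\sup_tJ\big(t((1-s)a+sa'),tb\big)\le\sup_t\big((1-s)j(t)+sj_1(t)\big)<c.
\]
This contradicts the definition of $c$, so $a'=a$. The same argument applies to $b$. Thus $(u,v)=(f^{-1}(a),g^{-1}(b))$ solves $(S_{W,\delta})$, and $\En(u,v)=J(a,b)=c$ by \eqref{neh}.
\end{proof}

\subsection{A priori estimates}

\begin{proposition}\label{apriori}
Let $c_1<4\pi/\alpha_0$. There is a constant $C$, independent of $W$ and $\delta$, with the following property. If $(u,v)$ is a minimal solution of $(S_{W,\delta})$ with $\En(u,v)\le c_1$, and $y$ is a maximum point of $|u|$, then
\[
\|u\|_\infty+\|v\|_\infty+\|a\|_2+\|b\|_2\le C,\qquad|u(y)|\ge1/C,\qquad W(y)\le C.
\]
\end{proposition}
\begin{proof}
Fix $\alpha>\alpha_0$ and $\sigma\in(0,1)$ with $k:=\alpha c_1/(4\pi\sigma^2)<1$. By critical growth and $(H3)$, there is $t_0$ such that
\[
|f(t)|\le e^{\alpha t^2},\qquad\frac12f(t)t-F(t)\ge\frac\sigma2f(t)t\qquad\text{for }|t|>t_0,
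\]
and likewise for $g$. The second inequality shows that the numbers
\[
k_1=\frac{\alpha}{4\pi\sigma}\int_{\{|u|>t_0\}}f(u)u,\qquad k_2=\frac{\alpha}{4\pi\sigma}\int_{\{|v|>t_0\}}g(v)v
\]
satisfy $k_1+k_2\le2k$. Hence $k_1k_2\le k^2<1$.

Fix $x$, let $|v(z)|>t_0$, and abbreviate $\Gamma=\Gamma(x-z)$ and $v=v(z)$. Either $4\pi\sigma\Gamma\le\alpha v^2$, or else $|g(v)|\le e^{\alpha v^2}\le e^{4\pi\sigma\Gamma}$. In both cases
\[
\Gamma\,|g(v)|\le\frac{\alpha}{4\pi\sigma}\|v\|_\infty\,g(v)v+\Gamma e^{4\pi\sigma\Gamma}.
\]
The last term is integrable by \eqref{green}, because $\sigma<1$. On the set $\{|v|\le t_0\}$ the function $g(v)$ is bounded by a constant. Integrating in $z$, using \eqref{sub}, and arguing symmetrically for $v$, we get
\[
\|u\|_\infty\le C+k_2\|v\|_\infty,\qquad\|v\|_\infty\le C+k_1\|u\|_\infty.
\]
Both norms are finite, so both are at most $3C/(1-k^2)$. On this range, $|f(t)|,|g(t)|\le L|t|$ for some $L$. Therefore $\int(a^2+b^2)\le L\int(au+bv)\le C$ by $(H2)$.

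By Lemma \ref{sign}, $y$ is also a maximum point of $|w|$, where $w=u+\delta a=K_Wb$. The Laplacian $\Delta w=Ww-b$ is continuous, so $\Delta|w|(y)\le0$. Together with \eqref{sub}, this gives
\[
W(y)\|u\|_\infty\le W(y)|w(y)|\le\|b\|_\infty\le L\|v\|_\infty\le\frac L{V_0}\|f(u)\|_\infty.
\]
It follows that $W(y)\le L^2/V_0$. Since $W(y)\ge V_0$, it also follows from $(H1)$ that $\|u\|_\infty\ge1/C$.
\end{proof}

\begin{corollary}\label{cpt}
Let $(u_n,v_n)$ be minimal solutions of $(S_{W_n,\delta_n})$, where $\delta_n\to0$ and $c(W_n,\delta_n)\le c_1<4\pi/\alpha_0$. Let $y_n$ be a maximum point of $|u_n|$, and suppose that $W_n(\cdot+y_n)\to W$ locally uniformly. Then a subsequence of $(u_n,v_n)(\cdot+y_n)$ converges locally uniformly to a solution of $(S_{W,0})$. The limit $u$ is nonzero and does not change sign, and $\En(u,v)\le\liminf c(W_n,\delta_n)$.
\end{corollary}
\begin{proof}
Translate so that $y_n=0$. Along a subsequence, $a_n$ and $b_n$ converge weakly in $L^2$, while $\delta_na_n$ and $\delta_nb_n$ tend to $0$ uniformly. By \eqref{conv}, $u_n$ and $v_n$ converge locally uniformly. The weak limits are then $f(u)$ and $g(v)$, so $(u,v)$ solves $(S_{W,0})$. The rest follows from $|u_n(0)|\ge1/C$, Lemma \ref{sign} and Fatou's lemma.
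\end{proof}

\subsection{An upper bound for $c_*$}

\begin{lemma}\label{level}
$c_*<4\pi/\alpha_0$.
\end{lemma}
\begin{proof}
Since $e^{2\gamma}<2e$, we can fix $\beta$ with $e^{2\gamma}V_0/\alpha_0<\beta<\beta_0$. For large $\tau$ let
\[
r^2=\frac4{\alpha_0\beta}e^{-\alpha_0\tau^2},\qquad a=b=\frac\beta\tau e^{\alpha_0\tau^2}\one_{B_r},\qquad m=\int a=\frac{4\pi}{\alpha_0\tau}.
\]
By $(H5)$, the functions $u=f^{-1}(a)$ and $v=g^{-1}(b)$ take values in $[0,\tau]$. So $\frac12\int(au+bv)\le m\tau$. The mean of $|x-z|^2$ over $B_r\times B_r$ is $r^2$. By \eqref{green} and Jensen's inequality, for large $\tau$,
\[
\int a\,(\Gamma*b)\ge\frac{m^2}{4\pi}\Big(\alpha_0\tau^2+\log\frac{\alpha_0\beta}{e^{2\gamma}V_0}+o(1)\Big)>\frac{m^2\alpha_0\tau^2}{4\pi}=m\tau.
\]
Lemma \ref{comp} now gives $c_*\le\En(u,v)<\frac12\int(au+bv)\le m\tau=4\pi/\alpha_0$.
\end{proof}

\subsection{Proof of Theorem \ref{limthm}}

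From now on $c_1\in(c_*,4\pi/\alpha_0)$ is fixed, and
\[
W_{\e,\delta}(x)=V(\e x)+\delta|x|^2,\qquad\e,\delta\ge0.
\]
Since $W_{\e,\delta}\to V_0$ locally uniformly, Lemma \ref{usc} gives
\begin{equation}\label{up}
\limsup_{(\e,\delta)\to(0,0)}c(W_{\e,\delta},\delta)\le c_*<c_1.
\end{equation}

\begin{proposition}\label{loc}
Let $\e_n,\delta_n\ge0$ tend to $0$, and put $W_n=W_{\e_n,\delta_n}$. Let $(u_n,v_n)$ be minimal solutions of $(S_{W_n,\delta_n})$, and let $y_n$ be a maximum point of $|u_n|$. Then $V(\e_ny_n)\to V_0$. Along a subsequence, $\En(u_n,v_n)\to c_*$ and $(u_n,v_n)(\cdot+y_n)$ converges locally uniformly to a minimal solution of $(S_{V_0,0})$.
\end{proposition}
\begin{proof}
It suffices to argue along subsequences. By \eqref{up} and Proposition \ref{apriori}, we may assume that $W_n(y_n)\to\lambda\in[V_0,\infty)$. In particular $\delta_n|y_n|^2$ is bounded, so $\delta_ny_n\to0$. We may also assume that either $\e_ny_n$ converges, or $|\e_ny_n|\to\infty$ and $V_\infty<\infty$. In both cases $W_n(\cdot+y_n)\to\lambda$ locally uniformly.

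Corollary \ref{cpt} provides a solution $(u,v)$ of $(S_{\lambda,0})$ with $\En(u,v)\le\liminf\En(u_n,v_n)\le c_*$. From $K_{V_0}b=u+(\lambda-V_0)K_{V_0}u$ and $\int au=\int bv$ we obtain
\[
\int aK_{V_0}b=\frac12\int(au+bv)+(\lambda-V_0)\int aK_{V_0}u.
\]
The last integral is positive, because $u\ne0$ does not change sign. If $\lambda>V_0$, Lemma \ref{comp} gives $c_*<\En(u,v)$, a contradiction. So $\lambda=V_0$, and the same lemma gives $\En(u,v)=c_*$. Finally, $V_0\le V(\e_ny_n)\le W_n(y_n)\to V_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limthm}]
Propositions \ref{ex} and \ref{loc}, with $\e_n=0$ and $\delta_n=1/n$, give a minimal solution of $(S_{V_0,0})$. So ground states exist and are minimal. Let $(u,v)$ be one of them. By Lemma \ref{sign} we may assume $u,v>0$, since $-f(-t)$ and $-g(-t)$ satisfy the same hypotheses as $f$ and $g$.

Denote symmetric decreasing rearrangement by $^\sharp$. As $\Gamma$ is strictly decreasing, the strict Riesz inequality (\cite{Li}, \cite[Theorem 3.9]{LL}) states that
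\[
\int a^\sharp\,(\Gamma*b^\sharp)>\int a\,(\Gamma*b)
\]
unless $a=a^\sharp(\cdot-x_0)$ and $b=b^\sharp(\cdot-x_0)$ for one and the same $x_0$. Now $a^\sharp=f(u^\sharp)$ and $b^\sharp=g(v^\sharp)$, and rearrangement preserves both $\En$ and $\int(au+bv)$. A strict inequality would therefore give $c_*<\En(u^\sharp,v^\sharp)=c_*$ by Lemma \ref{comp}. This proves the symmetry.

Since $b\le b(x_0)$ and $b$ is not constant, \eqref{green} yields $V_0u(x_0)=V_0(\Gamma*b)(x_0)<b(x_0)$, that is, $\Delta u(x_0)<0$. Thus $u$ is not constant near $x_0$, and by monotonicity it has no other maximum point. The same holds for $v$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Existence of ground state solutions}\label{s31}

Fix $V_1\in(V_0,V_\infty)$. By \eqref{up} and Proposition \ref{loc}, there is $\e_0>0$ such that for all $\e,\delta\in(0,\e_0)$:
\begin{itemize}
\item $c(W_{\e,\delta},\delta)\le c_1$;
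\item for every minimal solution, the maximum points $y$ of $|u|$ satisfy $V(\e y)\le V_1$.
\end{itemize}
Fix $\e<\e_0$, let $\delta_n\to0^+$, and take minimal solutions from Proposition \ref{ex}. Their maximum points $y_n$ stay in the compact set $\{V_\e\le V_1\}$, so we may assume $y_n\to y$. Then $W_{\e,\delta_n}(\cdot+y_n)\to V_\e(\cdot+y)$ locally uniformly. After translating back, Corollary \ref{cpt} and Lemma \ref{usc} give a nontrivial solution of $(S_{V_\e,0})$ with $\En\le c(V_\e,0)$, hence a minimal one. So least energy solutions exist for $\e<\e_0$, and all of them are minimal. By Lemma \ref{sign} they satisfy $uv>0$.

\begin{remark}
The level $c(V_\e,0)$ is also the infimum of $\Phi$ on the generalized Nehari manifold used in \cite{CZ}. Indeed, let $W=V_\e$, and let $\Phi'(u,v)$ annihilate $(u,v)\ne0$ and all pairs $(\phi,-\phi)$. Then $2\langle u,v\rangle_W=\int(au+bv)$, so $\Phi=\En$, and $u-K_Wb=v-K_Wa=:w$. It follows that $\langle w,u+v\rangle_W=0$ and
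\[
\int aK_Wb=\langle v-w,u-w\rangle_W=\frac12\int(au+bv)+\|w\|_W^2.
\]
Lemma \ref{comp} then gives $\Phi(u,v)\ge c(V_\e,0)$.
\end{remark}

\subsection{Concentration}\label{s32}

Let $\e_n\to0$, and take ground states of \eqref{sysW} with $W=V_{\e_n}$. Let $y_n$ be a maximum point of the modulus of the first component. Denote by $(u_n,v_n)$ the ground states translated so that $y_n$ becomes the origin, and put $W_n=V_{\e_n}(\cdot+y_n)$. By Proposition \ref{loc} and $(V)$, we have $\dist(\e_ny_n,\M)\to0$. Along a subsequence, $(u_n,v_n)$ converges locally uniformly to a ground state $(u,v)$ of \eqref{lim}, and $\En(u_n,v_n)\to\En(u,v)$.

The integrands of $\En(u_n,v_n)$ are nonnegative and converge pointwise, and their integrals converge. Hence they converge in $L^1$. By $(H2)$ and Proposition \ref{apriori}, they dominate a fixed multiple of $a_n^2+b_n^2$. Therefore $a_n\to a$ and $b_n\to b$ in $L^2$. This has two consequences. First,
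\[
\|u_n\|_{V_0}^2\le\|u_n\|_{W_n}^2=\int b_nu_n\to\int bu=\|u\|_{V_0}^2,
\]
so $u_n\to u$ in $H^1$. Second, $|u_n|\le\Gamma*|b|+\|\Gamma\|_2\|b_n-b\|_2$, so $u_n\to u$ uniformly on $\R^2$. The same is true of $v_n$.

The origin maximizes $|u|$. By Theorem \ref{limthm}, it is the only maximum point of $|u|$, of $|v|$ and of $|u|+|v|$. By uniform convergence, all maximum points of $|u_n|$, $|v_n|$ and $|u_n|+|v_n|$ tend to $0$. Scaling back, and recalling that the sequence was arbitrary, we obtain $(i)$.

Return to the untranslated ground states $(u_\e,v_\e)$, and let $y_\e=x_\e^1/\e$. By the uniform convergence just proved and $(H1)$, there is $R$ such that, for all small $\e$, the function $w=|u_\e+v_\e|$ satisfies
\[
-\Delta w+V_0w\le|f(u_\e)|+|g(v_\e)|\le\frac{V_0}2w\qquad\text{outside }B_R(y_\e).
\]
Also, $w$ is bounded independently of $\e$ and vanishes at infinity. Comparison with the supersolution $Ce^{-c|x-y_\e|}$, where $c^2=V_0/2$, gives $w\le Ce^{-c|x-y_\e|}$ in $\R^2$. As $|x_\e^1-x_\e^2|/\e\to0$, this proves $(ii)$.

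\subsection{Uniqueness of the maximum points}\label{s33}

If $f$, $g$ and $V$ are locally H\"older continuous, $(iii)$ is immediate. Schauder estimates then give convergence in $C^2_{\rm loc}$, and the Hessians of $|u|$ and $|v|$ at the origin are negative multiples of the identity. Hence $|u_n|$ and $|v_n|$ are strictly concave in a fixed ball, which contains all their maximum points. The rest of this subsection shows that the monotonicity of $f$ and $g$ can replace their regularity.

Identify $\R^2$ with $\mathbb C$. For bounded $h$ with compact support, and for $w\in C^1$, put
\[
Nh=\frac1{2\pi}\log|\cdot|*h,\qquad T_rh=\int_{|y|>r}\frac{h(y)}{y^2}\ud y,\qquad\Rem w(x)=w(x)-w(0)-\nabla w(0)\cdot x.
\]
Then, with an absolute constant $C$,
\begin{equation}\label{taylor}
\Big|\Rem(Nh)(x)+\frac1{4\pi}\re\big(x^2T_{|x|}h\big)\Big|\le C\|h\|_\infty|x|^2.
\end{equation}
Indeed, the quantity inside the modulus equals $\frac1{2\pi}\int k(y/x)h(y)\ud y$, where
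\[
k(z)=\log\Big|1-\frac1z\Big|+\re\Big(\frac1z+\frac1{2z^2}\one_{\{|z|>1\}}\Big),
\]
and $k$ is integrable since it is $O(|z|^{-3})$ at infinity.

\begin{lemma}\label{mono}
Let $A=\{r\le|y|\le\rho\}$ with $r>0$, and let $w\in C(A)$. Suppose that $\lambda|y|^2\le\ell(y)-w(y)\le2\lambda|y|^2$ on $A$, for some affine function $\ell$ and some $\lambda>0$. Then, for every continuous increasing $g$ and with an absolute constant $C$,
\[
\Big|\int_A\frac{g(w(y))}{y^2}\ud y\Big|\le C\osc_Ag(w).
\]
\end{lemma}
\begin{proof}
We have $\int_Ay^{-2}\ud y=0$ and $g(w)=g(\min w)+\int_{\min w}^{\max w}\one_{\{w>s\}}\ud g(s)$. So it is enough to bound $\int_{\{w>s\}}y^{-2}\ud y$ by an absolute constant. The set $\{w>s\}$ lies in $A\cap D$, where $D=\{\ell-\lambda|y|^2>s\}$ is a disc or is empty. The difference of the two sets lies in
\[
\Sigma=\{y\in A:\ \lambda|y|^2\le\ell(y)-s\le2\lambda|y|^2\}.
\]
The potential of a disc is explicit, and its gradient is Lipschitz with constant $\frac12$. By \eqref{taylor}, $|T_t\one_D|\le C$ for all $t>0$, and so $|\int_{A\cap D}y^{-2}\ud y|\le2C$.

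It remains to bound $\int_\Sigma|y|^{-2}\ud y$. On a ray from the origin, let $t_1$ and $t_2$ be the smallest and the largest modulus of a point of $\Sigma$. Let $t\ge2t_1$ be the modulus of another such point. Along the ray, $\ell-s$ is affine, nonnegative at $t_1$, and at least $\lambda t_2^2$ at $t_2$. Hence
\[
2\lambda t^2\ge\frac{t-t_1}{t_2-t_1}\,\lambda t_2^2\ge\frac\lambda2\,t\,t_2,
\]
that is, $t\ge t_2/4$. So the ray meets $\Sigma$ within $[t_1,2t_1]\cup[t_2/4,t_2]$, and $\int_\Sigma|y|^{-2}\ud y\le2\pi\log8$.
\end{proof}

\begin{proof}[Proof of $(iii)$]
The two components play symmetric roles. It therefore suffices to show, in the notation of Section \ref{s32}, that $0$ is the only maximum point of $|u_n|$ for large $n$. As before, we may assume $u_n,v_n>0$. By the equations, $\Delta u_n\to\Delta u$ and $\Delta v_n\to\Delta v$ locally uniformly. In particular $u_n,v_n$ are bounded in $C^1(B_1)$. Write $\Delta u(0)=-4\mu<0$ and $\Delta v(0)=-4\nu<0$.

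Let $\eta>0$, to be fixed below. There is $\rho>0$ such that, for all large $n$,
\begin{equation}\label{small}
\sup_{B_{2\rho}}|\Delta u_n+4\mu|+\osc_{B_\rho}g(v_n)+\int_{B_\rho}\frac{|(W_nu_n)(y)-(W_nu_n)(0)|}{|y|^2}\ud y\le\eta,
\end{equation}
and the same holds with $(u_n,\mu,g)$ and $(v_n,\nu,f)$ exchanged. The Dini condition is used only to make the integral small. For $0<r\le\rho$ set
\[
\Theta_n(r)=\Big|\int_{r<|y|<\rho}\frac{\Delta u_n}{y^2}\ud y\Big|+\Big|\int_{r<|y|<\rho}\frac{\Delta v_n}{y^2}\ud y\Big|.
\]
Let $h_n=(\Delta u_n+4\mu)\one_{B_{2\rho}}$. The functions $u_n+\mu|x|^2-Nh_n$ are harmonic in $B_{2\rho}$. They converge uniformly to a radial harmonic function, that is, to a constant. So their second derivatives tend to $0$ uniformly in $B_\rho$. Moreover $|T_rh_n|\le\Theta_n(r)+2\pi\eta\log2$. Using \eqref{taylor}, and treating $v_n$ in the same way, we get for large $n$ and $0<|x|\le\rho$
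\[
\big|\Rem u_n(x)+\mu|x|^2\big|+\big|\Rem v_n(x)+\nu|x|^2\big|\le C_1\big(\eta+\Theta_n(|x|)\big)|x|^2,
\]
where $C_1$ is absolute.

Put $\sigma=\min\{\mu,\nu\}/(6C_1)$ and let $\eta\le\sigma$. If $\Theta_n\le\sigma$ on $[r,\rho]$, then for $r\le|x|\le\rho$
\begin{equation}\label{pinch}
\tfrac23\mu|x|^2\le-\Rem u_n(x)\le\tfrac43\mu|x|^2,\qquad\tfrac23\nu|x|^2\le-\Rem v_n(x)\le\tfrac43\nu|x|^2.
\end{equation}
Lemma \ref{mono} then applies to $f(u_n)$ and $g(v_n)$. By the equations and \eqref{small}, it gives $\Theta_n(r)\le C_2\eta$, where $C_2$ is absolute. Fix $\eta$ so that also $C_2\eta<\sigma$. Since $\Theta_n$ is continuous and $\Theta_n(\rho)=0$, it never reaches the value $\sigma$. Hence \eqref{pinch} holds in all of $B_\rho$.

As $\nabla u_n(0)=0$, we conclude that $u_n(x)<u_n(0)$ for $0<|x|\le\rho$. For large $n$ all maximum points of $u_n$ lie in $B_\rho$, so $0$ is the only one.
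\end{proof}

\section{Proof of Theorem \ref{counter}}\label{s4}

\noindent The function $f=g=t^3e^{t^2}$ has critical growth with $\alpha_0=1$ and satisfies $(H1)$--$(H5)$. Choose $\e_n\to0$ and a continuous function $\chi:[0,\infty)\to[0,1]$ such that
\[
\chi(0)=0,\qquad\int_0^1\chi(t)\frac{\mathrm dt}t=\infty,\qquad\chi=0\ \text{ on every interval }[\e_n^4,\e_n^{1/2}].
\]
To do so, take $\e_{n+1}$ so small that $(\e_{n+1}^{1/2},\e_n^4)$ supports a bump of height $1/n$ with $\int\chi\ud t/t\ge1$. The potential
\[
V(x)=1+|x|^2+\chi(|x|)\frac{x_2^2}{|x|^2}
\]
is continuous and satisfies $(V)$. Write $W_n:=V_{\e_n}=1+\e_n^2(|x|^2+p_n(x))$. Then $0\le p_n\le\e_n^{-2}$, and $p_n$ vanishes for $\e_n^3\le|x|\le\e_n^{-1/2}$. Therefore
\begin{equation}\label{pn}
\|p_ne^{-c|x|}\|_2\to0\qquad\text{for every }c>0.
\end{equation}

Let $(u_n,v_n)$ be a ground state for $W_n$. Then
\[
\|u_n-v_n\|_{W_n}^2=-\int(f(u_n)-f(v_n))(u_n-v_n)\le0,
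\]
so $u_n=v_n$, and we may take $u_n>0$. Suppose that, along a subsequence, $u_n$ has a single maximum point $y_n$. We derive a contradiction, which proves the theorem once finitely many $n$ are discarded. By Theorems \ref{main} and \ref{limthm}, we have $u_n\le Ce^{-c|x-y_n|}$, and we may assume that $u_n(\cdot+y_n)\to U$ uniformly. Here $U>0$ is radial and nonincreasing, and $-\Delta U+U=f(U)$.

\smallskip
{\bf Step 1.} \emph{The points $y_n$ tend to $0$.} Let $\tilde u=u_n(\cdot+\xi)$ and $\tilde a=f(\tilde u)$. Since $\En(\tilde u,\tilde u)=c(W_n,0)$, the strict part of Lemma \ref{comp} gives the first inequality in
\[
\int\tilde a\tilde u\ge\int\tilde aK_{W_n}\tilde a\ge2\int\tilde a\tilde u-\|\tilde u\|_{W_n}^2.
\]
The second one is $\|K_{W_n}\tilde a-\tilde u\|_{W_n}^2\ge0$. Hence $\|\tilde u\|_{W_n}^2\ge\int\tilde a\tilde u=\|u_n\|_{W_n}^2$. In other words, $\xi=0$ minimizes
\[
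I_n(\xi)=\int\big(|x|^2+p_n(x)\big)u_n(x+\xi)^2\ud x.
\]
In particular $\int|x|^2u_n^2\le I_n(y_n)\le C$, so $y_n$ is bounded, say $y_n\to y$. By interior gradient estimates, $u_n+|\nabla u_n|\le Ce^{-c|x|}$ with new constants. The condition $\nabla I_n(0)=0$ reads
\begin{equation}\label{bal}
\int x_iu_n^2=\int p_nu_n\,\partial_iu_n,\qquad i=1,2.
\end{equation}
Letting $n\to\infty$ and using \eqref{pn}, we get $y\int U^2=0$.

\smallskip
{\bf Step 2.} \emph{For large $n$, $u_n$ is even in each variable.} Let $\bar u_n$ be the reflection of $u_n$ in the variable $x_i$. It is again a ground state, so it satisfies \eqref{bal}. Suppose that $\bar u_n\ne u_n$ along a subsequence, and put $w_n=(u_n-\bar u_n)/\|u_n-\bar u_n\|_{W_n}$. Then $-\Delta w_n+W_nw_n=q_nw_n$, where $q_n\to f'(U)$ uniformly. We may assume $w_n\rightharpoonup w$ in $H^1$. Since $f'(U)$ vanishes at infinity, $1=\int q_nw_n^2\to\int f'(U)w^2$. So $w$ is a nonzero solution of $-\Delta w+w=f'(U)w$, and it is odd in $x_i$.

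The function $-\partial_iU\in H^1$ is another such solution, and it is nonnegative on the half-plane $\{x_i>0\}$. It is therefore the first Dirichlet eigenfunction of $-\Delta+1$ with weight $f'(U)$ on that half-plane. The first eigenvalue is simple, so $w=\kappa\,\partial_iU$ with $\kappa\ne0$. Subtracting the identities \eqref{bal} for $u_n$ and $\bar u_n$, we obtain
\[
\int x_i(u_n+\bar u_n)w_n=\int p_n\big(u_n\,\partial_iw_n+w_n\,\partial_i\bar u_n\big).
\]
The right-hand side tends to $0$ by \eqref{pn}. The left-hand side tends to $2\kappa\int x_iU\partial_iU=-\kappa\int U^2\ne0$. This is a contradiction.

\smallskip
{\bf Step 3.} \emph{The origin is not a maximum point.} Fix a large $n$. By Step 2 and the uniqueness of $y_n$, we have $y_n=0$ and $\nabla u_n(0)=0$. Let $h=(\Delta u_n)\one_{B_1}$. By the equation,
\[
h(te^{i\vartheta})=h(0)+u_n(0)\chi(\e_nt)\sin^2\vartheta+O(t),
\]
and $\int_0^{2\pi}e^{-2i\vartheta}\sin^2\vartheta\ud\vartheta=-\pi/2$. Since $u_n-Nh$ is harmonic in $B_1$, formula \eqref{taylor} yields, as $r\to0^+$,
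\[
\frac{u_n(r,0)-u_n(0)}{r^2}=-\frac1{4\pi}\re T_rh+O(1)=\frac{u_n(0)}8\int_r^1\chi(\e_nt)\frac{\mathrm dt}t+O(1)\to+\infty.
\]
So $y_n=0$ is not a maximum point, which is the desired contradiction. \qed

\end{document}
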